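\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{clm}[thm]{Claim}
\newtheorem{defin}{Definition}

\newcommand\cC{{\mathcal C}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cT{{\mathcal T}}

\title{Covering problems for Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Berge cycle consists of distinct vertices $v_1,\dots,v_\ell$, called its core, and distinct hyperedges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, where the indices are taken modulo $\ell$. Bustamante, Corsten and Frankl conjectured that if the hyperedges of a complete $r$-uniform hypergraph are colored with $s(r-1)$ colors, then there are at most $s$ monochromatic Berge cycles whose cores are disjoint and cover all but a bounded number of the vertices. This number of colors cannot be increased.

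We prove the conjecture for every $r\ge 4$ and every $s$, and show that the cycles can be chosen to have different colors. In the case $r=3$ we prove it for every sufficiently large $s$.
\end{abstract}

\section{Introduction}

A theorem of Erd\H os, Gy\'arf\'as and Pyber \cite{egp} says that if the edges of a complete graph are colored with $c$ colors, then its vertex set can be partitioned into monochromatic cycles whose number depends only on $c$ (single vertices and edges count as cycles here). Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi \cite{grss} showed that $100c\log c$ cycles suffice for large complete graphs. It was conjectured in \cite{egp} that $c$ cycles are enough. Pokrovskiy \cite{pok} disproved this, and proposed instead that $c$ disjoint cycles can cover all but a bounded number of the vertices. Recently Li and Wang \cite{lw} found colorings in which a partition needs $(1-o(1))c\log\log c$ cycles.

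We study the corresponding question for hypergraphs. An $r$-uniform hypergraph is called an \textit{$r$-graph}, and $K_n^r$ is the complete $r$-graph on $n$ vertices. A \textit{$c$-coloring} assigns one of the colors $1,\dots,c$ to each hyperedge. A \textit{Berge cycle} consists of distinct vertices $v_1,\dots,v_\ell$ and distinct hyperedges $e_1,\dots,e_\ell$ with $v_i,v_{i+1}\in e_i$, indices taken modulo $\ell$. Its \textit{core} is $\{v_1,\dots,v_\ell\}$, and it is \textit{monochromatic} if its hyperedges have the same color. We call Berge cycles \textit{disjoint} if their cores are disjoint, and they \textit{cover} the vertices of their cores.

Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp \cite{glss} conjectured that for large $n$ every $(r-1)$-coloring of $K_n^r$ has a monochromatic Berge cycle covering every vertex. They proved the case $r=3$, and Omidi \cite{omidi} proved the general case. For more colors, partitions into boundedly many monochromatic loose or tight cycles were obtained in \cite{gs,sar,bcfps}. Bustamante, Corsten and Frankl \cite{bcf} showed that the countably infinite complete $r$-graph with $s(r-1)$ colors can be partitioned into $s$ monochromatic Berge paths of different colors, and they proposed the following finite version.

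\begin{conjecture}[Bustamante, Corsten and Frankl \cite{bcf}]\label{conj}
For every $r\ge 2$ and $s\ge 1$ there is a constant $C$ such that in every $s(r-1)$-coloring of $K_n^r$, at most $s$ disjoint monochromatic Berge cycles cover all but $C$ vertices.
\end{conjecture}

The case $r=2$ is Pokrovskiy's problem on graphs, and we only consider $r\ge 3$. The case $s=1$ follows from \cite{glss,omidi}. For $c$ colors in general, the bound $O(c\log c)$ of \cite{grss} carries over to Berge cycles by Lemma \ref{hall} below, and we know of no better published bound. Some unpublished progress by Gerbner, Methuku, Omidi and Vizer is mentioned in \cite{bcf}; we have not seen that work.

\subsection*{New results}

Our main result proves Conjecture \ref{conj} in every uniformity at least $4$.

\begin{thm}\label{main}
For every $r\ge 4$ and $s\ge 1$ there is a constant $C$ such that in every $s(r-1)$-coloring of $K_n^r$, at most $s$ disjoint monochromatic Berge cycles of different colors cover all but $C$ vertices.
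\end{thm}

The number of colors is best possible. The example is a finite form of the one used in \cite{bcf}, and we include it for completeness.

\begin{proposition}\label{sharp}
For every $r\ge 3$ and $s\ge 1$, and infinitely many $n$, there is an $(s(r-1)+1)$-coloring of $K_n^r$ in which any $s$ disjoint monochromatic Berge cycles miss $\Omega(n)$ vertices.
\end{proposition}

Uniformity $3$ needs a different argument, which works when there are many colors.

\begin{thm}\label{three}
There is an $s_0$ such that for every $s\ge s_0$ the following holds with some constant $C=C(s)$. In every $2s$-coloring of $K_n^3$, at most $s$ disjoint monochromatic Berge cycles cover all but $C$ vertices.
\end{thm}

Thus for $r\ge 3$ only the finitely many cases $r=3$, $2\le s<s_0$ of Conjecture \ref{conj} remain open. In those cases we lose a factor of at most two.

\begin{proposition}\label{weak}
For every $c$ there is a constant $C$ such that in every $c$-coloring of $K_n^3$, at most $c$ disjoint monochromatic Berge cycles of different colors cover all but $C$ vertices.
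\end{proposition}

Our starting point is an idea of Gerbner, Methuku, Omidi and Vizer \cite{gmov} from their study of Ramsey numbers of Berge hypergraphs. They pass to the graphs of pairs that lie in many hyperedges of a given color. If every color fails, then each color has a witness to its failure, such as a set violating Hall's condition, and a hyperedge built from all the witnesses cannot get any color. We apply this to $r-1$ groups of $s$ colors. The main difficulty is that a cycle lives in one component of its color, so a witness only excludes $s$ components, and not $s$ colors. We show that two well-chosen witnesses exclude $2s$ whole colors, and also determine which components of the other colors matter.

The choice of these two witnesses is in essence the bound of Bishnoi, Das, Morris and Szab\'o \cite{bdms} on the cover number of $t$-intersecting partite hypergraphs. To build the cycles we use the connected matching method of \L uczak \cite{luc}, with a balancing step like the one of Kor\'andi, Lang, Letzter and Pokrovskiy \cite{kllp}, and we cover exceptional vertices as in \cite{egp}.

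Section \ref{prel} contains the lemmas that turn a counterexample into a system of witnesses. Theorem \ref{main} and Proposition \ref{sharp} are proved in Section \ref{large}, and the two results on $3$-graphs in Section \ref{small}.

\section{Preliminaries}\label{prel}

\subsection{Paths and cycles}

Given a $c$-coloring of a complete $r$-graph, let $G_i$ be the graph of the pairs lying in at least $\binom r2$ hyperedges of color $i$. By the following lemma, it suffices to find disjoint cycles in the graphs $G_i$.

\begin{lemma}[\cite{gmov}]\label{hall}
The edges of $G_i$ can be assigned distinct hyperedges of color $i$ containing them.
\end{lemma}

\begin{proof}
A hyperedge contains $\binom r2$ pairs, so any $t$ edges of $G_i$ lie in at least $t$ hyperedges of color $i$ altogether. Apply Hall's theorem.
\end{proof}

\begin{lemma}\label{overlap}
Let $0<\delta\le 1$. Among more than $2/\delta$ subsets of an $n$-set, each of size at least $\delta n$, there are two that share at least $\delta^2n/4$ elements.
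\end{lemma}

\begin{proof}
Otherwise the union of $h=\lceil 2/\delta\rceil$ of them has size at least $h\delta n-\binom h2\delta^2n/4\ge 2n-3n/4>n$.
\end{proof}

Let $0<\eta<1/2$ and let $H$ be a graph on $n$ vertices. We call $H$ an \textit{$\eta$-expander} if there are no disjoint sets $S\ne\emptyset$ and $N$ such that $|N|\le |S|+\eta n$ and each vertex of $S$ has at most $\eta n$ neighbors outside $N$. We call $H$ a \textit{bipartite $\eta$-expander} if it is bipartite with classes $A,B$ of equal size, and there are no non-empty $S\subseteq A$, $T\subseteq B$ such that $|S|+|T|\ge(1/2-\eta)n$ and $H[S,T]$ has maximum degree at most $\eta n$. In both cases the minimum degree exceeds $\eta n$.

We use two standard results. The first is the degree form of the multicolor regularity lemma (see \cite{ks}): for all $\varepsilon>0$ and $s$ there is an $M$ such that for every $d>0$, an $s$-edge-colored graph on $n\ge M$ vertices can be partitioned into an exceptional set of size at most $\varepsilon n$ and at most $M$ clusters of equal size with the following properties. The clusters respect a prescribed bipartition, and at each vertex of a cluster, all but $(sd+2\varepsilon)n$ edges belong to pairs of clusters that are $\varepsilon$-regular of density at least $d$ in some color. The second is a special case of the blow-up lemma \cite{kss}: if $\varepsilon$ is small compared to $d$ and $\ell$ is large, then an $\varepsilon$-regular pair with both parts of size $\ell$ and minimum degree at least $d\ell$ has a Hamiltonian cycle.

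\begin{lemma}\label{paths}
For every $\eta$ and $s$ there is a $Q$ such that every $s$-edge-colored $\eta$-expander or bipartite $\eta$-expander $H$ can be partitioned into at most $Q$ monochromatic paths, where single vertices count as paths.
\end{lemma}

\begin{proof}
Choose $\varepsilon\ll\beta\ll d\ll\eta/s$. We may assume that $n=|V(H)|$ is large. Apply the regularity lemma and split each cluster into two equal halves, making one vertex exceptional if necessary. In the bipartite case we also make a few halves exceptional, so that the two classes contain equally many. We obtain parts $V_1,\dots,V_m$ of a common size $\ell$, and an exceptional set $V_0$ with $|V_0|\le 4\varepsilon n$. Let $R$ be the graph on the parts in which two parts are adjacent if their clusters form an $\varepsilon$-regular pair of density at least $d$ in some color. Such parts form a $3\varepsilon$-regular pair of density at least $d/2$ in that color. We write $\Gamma(S)$ for the neighborhood of $S$ in $R$.

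If $H$ is an $\eta$-expander, then $|\Gamma(S)|\ge |S|+\eta m/2$ for every non-empty independent set $S$ of $R$. In the bipartite case the same holds for every non-empty $S$ inside one class, unless $\Gamma(S)$ is the whole other class. Give the parts weights $w_j\in[(1-\eta/2)b,b]$ for some $b>0$, with equal totals on the two classes in the bipartite case. Then $w(\Gamma(S))\ge w(S)$ for every independent $S$. This extends to all sets $S$, because $S_0=S\setminus\Gamma(S)$ is independent and $\Gamma(S_0)$ misses $S$. Applying the weighted Hall theorem to the bipartite double cover of $R$ and symmetrizing, we get
\begin{equation}\label{frac}
\text{numbers } x_e\ge 0 \ \ (e\in E(R)) \text{ with } \sum_{e\ni V_j}x_e=w_j \text{ for every } j.
\end{equation}
Taking equal weights, Hall's theorem also gives a perfect matching of $R$ (in the non-bipartite case, between the first halves and the second halves of the clusters). From each matched pair we move to $V_0$ the vertices with fewer than $d\ell/3$ neighbors in the other part, in the color of the pair. Each part loses at most $3\varepsilon\ell$ vertices, so now $|V_0|\le 7\varepsilon n$.

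For every $v\in V_0$ there are at least $\eta m/4$ parts to which $v$ sends at least $\gamma\ell$ edges of one color, where $\gamma=\eta/(4s)$. Assign $v$ to such a part and color, so that no part receives more than $\sqrt\varepsilon\ell$ vertices. Among the vertices assigned to a given part and color, join two if they have at least $\gamma^2\ell/4$ common neighbors in that part and color. By Lemma \ref{overlap} this auxiliary graph has independence number at most $2/\gamma$. Hence it can be partitioned into at most $2/\gamma$ paths, since the first vertices of the paths of a smallest partition are independent. Inserting distinct common neighbors, we cover $V_0$ by boundedly many disjoint monochromatic paths, which use at most $\sqrt\varepsilon\ell$ vertices of each part.

In the bipartite case each path uses the two classes equally up to one vertex, so with boundedly many single-vertex paths we can make the uncovered portions of the classes equal. Let $n_j\in[(1-2\sqrt\varepsilon)\ell,\ell]$ be the number of uncovered vertices in $V_j$, and apply (\ref{frac}) with $w_j=n_j-(1-\beta)\ell$ and $b=\beta\ell$. For each edge $e$ of $R$ in turn, take a monochromatic path with $\lfloor x_e\rfloor$ uncovered vertices in each of its two parts. This is possible because every part always has at least $(1-\beta)\ell$ uncovered vertices, so the pair still has $d\ell^2/4$ edges of its color, and thus a subgraph of minimum degree at least $d\ell/8\ge 2\beta\ell$.

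With at most $m$ further single-vertex paths per part, we leave exactly $\lceil(1-\beta)\ell\rceil$ vertices in each part. Every matched pair is now $6\varepsilon$-regular with minimum degree at least $d\ell/4$, so it has a monochromatic Hamiltonian path.
\end{proof}

The next lemma joins paths into cycles. In it, and later, a \textit{component} is a connected component of one of the graphs $F_i$, labeled with its \textit{color} $i$.

\begin{lemma}\label{join}
For all positive integers $c,k$ there is a $C_k=C_k(c)$ with the following property. Let $G_1,\dots,G_c$ be graphs on a set of $n\ge C_k$ vertices, and let $W_i$ be the set of vertices of degree at least $n/k$ in $G_i$. Then there is a set $Z$ of at most $C_k$ vertices such that the graphs $F_i$, obtained from $G_i-Z$ by deleting the edges that miss $W_i$, satisfy the following.

Let $\cK$ be a family of components. Suppose that the vertices outside $Z$ can be partitioned into at most $k$ paths, each of which is a single vertex or lies in a member of $\cK$. Then we can cover all but $C_k$ vertices by disjoint cycles, taking at most one cycle of $G_i$ for each member of $\cK$ of color $i$.
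\end{lemma}

\begin{proof}
Let $\rho=1/(8k^2)$ and choose $q$ with $4c(k+q)^2(1-\rho/2)^{q-1}<1$. Put $T=k+q$ and $L=\lceil 4T/\rho\rceil$, and let $n$ be large. Let $G_i^0$ consist of the edges of $G_i$ that meet $W_i$.

We construct disjoint sets $Z_{i,t}$ for $i\le c$, $t\le T$ one by one. Let $Z'$ be the union of the earlier ones. Take a maximal set of vertices of $W_i\setminus Z'$, any two of which have fewer than $2\rho n$ common neighbors in $G_i$, and call its elements \textit{hubs}. By Lemma \ref{overlap} there are at most $2k$ hubs. For any two hubs that are connected in $G_i^0-Z'$, take a shortest path between them there. At least every second vertex of this path has degree at least $n/(2k)$, and no vertex has more than three neighbors on it, so it has at most $12k+1$ vertices. Let $Z_{i,t}$ consist of the hubs and these paths, and let $Z$ be the union of all the $Z_{i,t}$. Then $|Z|$ is bounded in terms of $c$ and $k$.

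For $v\in W_i\setminus Z$, fix a hub $h_{i,t}(v)$ of $Z_{i,t}$ having at least $2\rho n$ common neighbors with $v$ in $G_i$. Let $B_{i,t}(v)$ be the set of those outside $Z$, so $|B_{i,t}(v)|\ge\rho n$. If $u,v\in W_i$ lie in one component of $F_i$, then $h_{i,t}(u)$ and $h_{i,t}(v)$ are joined by a path of $G_i$ inside $Z_{i,t}$.

Write the given paths one after another in a cyclic order. Choose $q$ intervals of $L$ consecutive vertices independently at random, and let $I$ be their union. Call a vertex a \textit{candidate} if it is among the first two or last two vertices of a path, or among the two vertices preceding or the two following an interval. There are at most $4T$ candidates, and each is determined by at most one interval. A random interval contains at least $\rho L/2\ge 2T$ elements of a given set of size at least $\rho n$ with probability at least $\rho/2$. By the choice of $q$, we can therefore fix the intervals so that $|I\cap B_{i,t}(v)|\ge 2T$ for all $i,t$ and all candidates $v\in W_i$.

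Deleting $I$ leaves at most $T$ paths. Discard those with at most three vertices. From each remaining path, of color $i$ say, discard the end vertices not in $W_i$. Its ends are now candidates in $W_i$. We join the paths belonging to each member of $\cK$ cyclically, using a different $t$ for each junction. To join $u$ to $v$, we go through an unused vertex of $I\cap B_{i,t}(u)$, then through $Z_{i,t}$, and then through an unused vertex of $I\cap B_{i,t}(v)$. At most $|Z|+qL+3T$ vertices remain uncovered.
\end{proof}

\subsection{Obstacles}\label{setup}

Theorems \ref{main} and \ref{three} and Proposition \ref{weak} are proved indirectly, in a common setting. Fix $r\ge 3$, $c$ and $s$, and assume that the statement in question fails. Then for every $k$ there is a $c$-colored complete $r$-graph in which any collection of at most $s$ cycles of the required kind misses more than $kC_k$ vertices. Apply Lemma \ref{join} to its graphs $G_i$. From now on $V$ is the complement of $Z$, and $n=|V|$.

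To avoid passing to subsequences repeatedly, we fix a non-principal ultrafilter on the indices $k$. A vertex set or a component means a sequence of such objects, one for each $k$. Limits and the notation $o(\cdot)$ refer to the ultrafilter, and a relation holds if it holds for a set of indices in the ultrafilter. We often \textit{diagonalize}: if $P_1,P_2,\dots$ are conditions that can be checked index by index, and any finitely many can be satisfied together, then one sequence satisfies all of them. (At index $k$, satisfy $P_1,\dots,P_t$ for the largest possible $t\le k$.)

Put $\mu(X)=\lim|X|/n$. A set $X$ is \textit{large} if $\mu(X)>0$, and \textit{unbounded} if $|X|\to\infty$. A family of at most $s$ large components is \textit{admissible}; for Theorem \ref{main} and Proposition \ref{weak} we also require its members to have different colors. By Lemmas \ref{hall} and \ref{join}, for no admissible $\cK$ can $V$ be partitioned into boundedly many single vertices and paths lying in members of $\cK$.

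An unbounded set $X$ is \textit{uniform} if every large component either contains it or misses it. In this case $\cC(X)$ denotes the family of large components containing $X$. The members of $\cC(X)$ have different colors, and unbounded subsets of $X$ are uniform with the same family.

\begin{lemma}\label{uniform}
Every unbounded set $S$ has a uniform subset $X$ with $\lim|X|/|S|>0$.
\end{lemma}

\begin{proof}
We treat the colors one by one. Let $\alpha|S|$ be the size of the largest intersection of $S$ with a component of color $i$. If $\lim\alpha>0$, replace $S$ by this intersection. Otherwise remove from $S$ the vertices that lie in components of color $i$ and order at least $\sqrt\alpha n$. There are at most $\sqrt\alpha|S|$ such vertices.
\end{proof}

\begin{lemma}\label{clique}
Let $Y_1,\dots,Y_r$ be unbounded sets, at least one of them large, and pick $y_p\in Y_p$ uniformly and independently. With probability $1-o(1)$ these vertices are distinct and span a clique in a component that belongs to $\cC(Y_p)$ for every uniform $Y_p$.
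\end{lemma}

\begin{proof}
Let $Y_1$ be large. The vertices are distinct with probability $1-o(1)$; let $i$ be the color of the hyperedge they form. Given $y_p$ and $y_q$, fewer than $c\binom r2$ hyperedges contain them and have a color $i'$ with $y_py_q\notin G_{i'}$. As $r\ge 3$, there is a third vertex, and it falls into one of these with probability $o(1)$. So with probability $1-o(1)$ we have a clique in $G_i$.

For $p\ne 1$, the vertex $y_p$ has $o(n)$ neighbors in the graphs $G_{i'}$ with $y_p\notin W_{i'}$, and $y_1$ is one of them with probability $o(1)$. Hence with probability $1-o(1)$ we have $y_2,\dots,y_r\in W_i$, and the clique lies in $F_i$.

Finally, let $\alpha n$ be the largest order of a component that meets some uniform $Y_p$ but is not in $\cC(Y_p)$. Then $\alpha=o(1)$. Given $y_2$, the probability that $y_1$ shares a component of order at most $\alpha n$ with it is $o(1)$.
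\end{proof}

\begin{defin}
An \emph{obstacle} for a family $\cK$ is a pair $(S,N)$ of disjoint sets such that

\textbf{(i)} $S$ is unbounded and $\mu(N)\le\mu(S)$,

\textbf{(ii)} in the graph $\bigcup\cK$, every vertex of $S$ has $o(n)$ neighbors outside $N$,

\textbf{(iii)} if $\mu(N)=1/2$, then $|S|-n/2\to\infty$.
\end{defin}

Note that $\mu(N)\le 1/2$ in every obstacle.

\begin{lemma}\label{obstacle}
Every admissible family $\cK$ has an obstacle.
\end{lemma}

\begin{proof}
Suppose not. Regard $\bigcup\cK$ as a graph on $V$, and color each edge by a member of $\cK$ containing it. If for every $t$ at least $t$ vertices have degree at most $n/t$, then diagonalizing gives an obstacle $(S,\emptyset)$. So after deleting boundedly many vertices we have a graph $H$ of minimum degree at least $\eta n$, for a constant $\eta>0$.

By Lemma \ref{paths}, $H$ is not a $(1/t)$-expander for any $t\ge 3$. Diagonalizing, we get disjoint sets $S\ne\emptyset$ and $N$ satisfying \textbf{(ii)}, with $\mu(S)\ge\mu(N)\ge\eta$. Only \textbf{(iii)} can fail, so $\mu(S)=\mu(N)=1/2$, and we may take $N=V(H)\setminus S$. We observe the following.

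\smallskip
$(*)$ \textit{There are no large sets $S'\subseteq S$ and $T\subseteq N$ with $\mu(S')+\mu(T)\ge 1/2$ and $o(n^2)$ edges between them.}
\smallskip

Indeed, otherwise $(S',N\setminus T)$ is an obstacle after we remove $o(n)$ vertices from $S'$.

For $t>2/\eta$, let $S_t$ be the set of vertices of $H$ with at most $n/t$ neighbors in $S$, and let $N_t$ be the set of those with at most $n/t$ neighbors in $N$. These sets are disjoint and decrease with $t$. We have $S\subseteq S_t$, and hence $N_t\subseteq N$. Suppose that $|S_t|\ge n/2+t$ for every $t$. Diagonalizing gives a set $S^*\supseteq S$ with $|S^*|-n/2\to\infty$, whose vertices have $o(n)$ neighbors in $S$. By $(*)$ we have $\mu(S^*\setminus S)=0$, so $(S^*,V\setminus S^*)$ is an obstacle. Likewise, if $|N_t|\ge n/2+t$ for every $t$, we get an obstacle $(N^*,V\setminus N^*)$ with $N^*\subseteq N$.

Thus we can fix $t$ with $|S_t|,|N_t|<n/2+t$. After deleting boundedly many further vertices, we can split the rest into classes $A\supseteq S_t$ and $B\supseteq N_t$ of equal size. They differ from $S$ and $N$ in $o(n)$ vertices, so $H[A,B]$ has minimum degree at least $n/(2t)$. By Lemma \ref{paths} it is not a bipartite $\eta'$-expander for any constant $\eta'$. Diagonalizing once more, we find non-empty $S'\subseteq A$ and $T\subseteq B$ with $\mu(S')+\mu(T)\ge 1/2$ such that $H[S',T]$ has maximum degree $o(n)$. The minimum degree forces $\mu(S'),\mu(T)<1/2$, so both sets are large. Then $S'\cap S$ and $T\cap N$ contradict $(*)$.
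\end{proof}

\section{Large uniformity}\label{large}

\subsection{The case $r\ge 4$. Proof of Theorem \ref{main}}

We work in the setting of Section \ref{setup}. The first two lemmas below hold for every $r\ge 3$.

A list of unbounded sets $Y_1,Y_2,\dots$ \textit{activates} an obstacle $(S,N)$ if there are $p\ne q$ such that $Y_p\subseteq S$, $Y_q$ is large, and $\mu(Y_q\cap N)=0$. If $(S,N)$ is an obstacle for $\cK$, then a random pair from $Y_p\times Y_q$ is an edge of $\bigcup\cK$ with probability $o(1)$. We show that $h+1$ sets can activate $h$ obstacles, even if two of the sets are essentially prescribed.

\begin{lemma}\label{activate}
Let $h\ge 2$ and let $(S_1,N_1),\dots,(S_h,N_h)$ be obstacles. For $j=1,2$ let $X_j\subseteq S_j$ be an unbounded set that is large if $S_j$ is large. Then some list $Y_1,\dots,Y_{h+1}$ activates all the $h$ obstacles, where for $j=1,2$ the set $Y_j$ is a subset of $X_j$, and is large if $X_j$ is large.
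\end{lemma}

\begin{proof}
We use induction on $h$. For $h=2$ only Case 3 can occur.

\textbf{Case 1.} $S_j\setminus N_1$ or $S_j\setminus N_2$ is large for some $j\ge 3$. By symmetry assume the former. Omit the first obstacle and apply induction, with $(S_j,N_j)$ in its place and $S_j\setminus N_1$ as the prescribed set. The resulting list contains a large set disjoint from $N_1$, so adding $X_1$ activates the first obstacle too.

\textbf{Case 2.} $S_j\cap S_l$ is large for some $3\le j<l$. Omit these two obstacles, apply induction, and add two copies of $S_j\cap S_l$ to the list.

\textbf{Case 3.} Neither of the above holds. Then up to sets of size $o(n)$, the sets $S_3,\dots,S_h$ are disjoint subsets of $N_1\cap N_2$. Let $Y_j=S_j$ for $3\le j\le h$, and let $N'=N_3\cup\dots\cup N_h$. We have $\mu(N')\le\sum_{j\ge3}\mu(S_j)\le\mu(N_1\cap N_2)$, hence
\[\mu(N_1\cup N_2\cup N')\le\mu(N_1\cup N_2)+\mu(N')\le\mu(N_1)+\mu(N_2)\le 1.\]
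If the left side is less than $1$, we take $Y_1=X_1$, $Y_2=X_2$ and $Y_{h+1}=V\setminus(N_1\cup N_2\cup N')$.

Otherwise $\mu(N_1)=\mu(N_2)=1/2$ and $\mu(N'\cap(N_1\cup N_2))=0$. In particular $X_1$ and $X_2$ are large, and $S_1\cap S_2$ is unbounded by \textbf{(iii)}. If $X_1\cap N_2$ is large, take $Y_1=X_1\cap N_2$, $Y_2=X_2$ and $Y_{h+1}=S_1\cap S_2$. The first two obstacles are activated by $Y_{h+1}$ together with $Y_1$ and $Y_2$, respectively, and the $j$th one for $j\ge 3$ by $Y_j$ and $Y_1$. The case when $X_2\cap N_1$ is large is symmetric. If neither is large, then $Y_1=X_1$ and $Y_2=X_2$ activate the first two obstacles, and $Y_{h+1}=N_1$ together with $Y_j$ activates the $j$th one.
\end{proof}

For each admissible $\cK$, fix an obstacle $(S,N)$ and a uniform set $X_\cK\subseteq S$ given by Lemma \ref{uniform}. Let $\cL(\cK)=\cC(X_\cK)\setminus\cK$.

\begin{lemma}\label{intersect}
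For any admissible $\cK_1$ and $\cK_2$ we have $|\cL(\cK_1)\cap\cL(\cK_2)|>(r-3)s$.
\end{lemma}

\begin{proof}
Otherwise the intersection is the union of $r-3$ admissible families $\cK_3,\dots,\cK_{r-1}$, some possibly empty. Apply Lemma \ref{activate} to the obstacles of $\cK_1,\dots,\cK_{r-1}$, with $X_{\cK_1}$ and $X_{\cK_2}$ as the prescribed sets, and pick a random vertex from each of the resulting $r$ sets. By Lemma \ref{clique}, with probability $1-o(1)$ these vertices span a clique in a member of
\[\cC(X_{\cK_1})\cap\cC(X_{\cK_2})\subseteq\cK_1\cup\cK_2\cup\dots\cup\cK_{r-1}.\]
But all the obstacles are activated, so this event has probability $o(1)$.
\end{proof}

We are ready to prove Theorem \ref{main}, which we recall.

\begin{thm*}
For every $r\ge 4$ and $s\ge 1$ there is a constant $C$ such that in every $s(r-1)$-coloring of $K_n^r$, at most $s$ disjoint monochromatic Berge cycles of different colors cover all but $C$ vertices.
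\end{thm*}

\begin{proof}
Assume that the statement fails, and let $c=s(r-1)$. Among the families of the form $\cL(\cK)$, choose $\cL_1$ and $\cL_2$ so that $\ell=|\cL_1\cap\cL_2|$ is as small as possible. By Lemma \ref{intersect} we have $\ell>(r-3)s\ge s$; this is where we need $r\ge 4$. Let $\cK$ consist of $s$ members of $\cL_1\cap\cL_2$, and let $\cL_3=\cL(\cK)$.

The family $\cL_1\cap\cL_3$ has at least $\ell$ members. At most $\ell-s$ of them are in $\cL_2$, because $\cL_3$ is disjoint from $\cK$. Hence at least $s$ members of $\cL_1$ are in $\cL_3\setminus\cL_2$, while the $s$ members of $\cK$ are in $\cL_2\setminus\cL_3$. These $2s$ components all belong to $\cL_1$, so they have different colors. None of these colors appears in $\cL_2\cap\cL_3$, since each of $\cL_2$ and $\cL_3$ has at most one member of any color. Therefore $|\cL_2\cap\cL_3|\le c-2s=(r-3)s$, contradicting Lemma \ref{intersect}.
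\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

List the $s$-element sets of colors as $I_1,I_2,\dots$. For a positive integer $b$, take disjoint sets $V_1,V_2,\dots$ with $|V_j|=3^jb$, and order the vertices so that these sets follow each other. Label the vertices of $V_j$ by $I_j$. The labels of the first $r-1$ vertices of a hyperedge contain at most $s(r-1)$ colors, and we give the hyperedge a color that is in none of them.

Consider $s$ disjoint monochromatic Berge cycles, and let $I_j$ contain their colors. If a hyperedge with color in $I_j$ contains $v\in V_j$, then all its other vertices are in $V_1\cup\dots\cup V_{j-1}$. So the successor of $v$ on its cycle is in this union, which has fewer than $|V_j|/2$ vertices. Even if single vertices count as cycles, at least $|V_j|/2-s\ge b-s$ vertices are uncovered.

\section{Small uniformity}\label{small}

\subsection{The case $r=3$. Proof of Theorem \ref{three}}

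Let us recall the statement.

\begin{thm*}
There is an $s_0$ such that for every $s\ge s_0$ the following holds with some constant $C=C(s)$. In every $2s$-coloring of $K_n^3$, at most $s$ disjoint monochromatic Berge cycles cover all but $C$ vertices.
\end{thm*}

Let $c=2s$ be larger than a suitable absolute constant, assume that the statement fails, and use the setting of Section \ref{setup}. The plan is to spend a few components on confining the neighborhoods of the obstacles to a small set. This forces most vertices to lie in nearly the same components, and then two obstacles give a contradiction.

A large component is the $t$th largest component of some $F_i$ for a fixed $t$, so there are countably many admissible families. Fix an obstacle $(S,N)$ for each admissible $\cK$. The graph $\bigcup\cK$ has $o(n^2)$ edges between $S$ and $V\setminus N$. Diagonalizing, we find one set of $o(n^2)$ pairs that contains these edges for every $\cK$. We call the other pairs \textit{clean}, and a triangle is clean if its edges are. A family $\cM$ of large components is \textit{ample} if $\bigcup\cM$ contains disjoint clean triangles covering all of $V$ except a set $A$ with $\mu(A)\le c^{-3}$.

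\begin{clm}\label{ample}
There is an ample family with at most $c^{4/5}$ members.
\end{clm}

\begin{proof}
In this proof the constants implied by $\Omega$ and $O$ are absolute. We show that for every large set $U$, of size $u$, there is a non-empty family $\cN$ of large components whose union contains $\Omega(|\cN|c^{-3/4}u)$ disjoint clean triangles inside $U$. Then $|\cN|=O(c^{3/4})$, and applying this repeatedly to the uncovered set gives an ample family of size $O(c^{3/4}\log c)$.

For a component $K$ let $w(K)=|K\cap U|/u$, so $\sum_K w(K)=c$. Call $K$ \textit{wide} if $w(K)\ge c^{-1/2}/100$. Wide components are large. A pair in $U$ is \textit{rich} if it is clean and the wide components having it as an edge have total weight at least $c^{1/4}$. Otherwise it is \textit{poor}. Any six vertices contain a triple whose pairs are all rich or all poor, so at least $\binom u3/40$ triples are of one of these two kinds.

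Suppose they are of the first kind. Select each wide component independently with probability $2c^{-1/4}w(K)$. We select at most $2c^{3/4}$ components on average, and each of our triples becomes a triangle in their union with probability at least $1-3e^{-2}>1/2$. So some non-empty outcome $\cN$ gives $\Omega(|\cN|c^{-3/4}u^3)$ clean triangles. A vertex is in fewer than $u^2$ of them, so we can choose enough disjoint ones greedily.

Suppose they are of the second kind. By Lemma \ref{clique}, all but $o(u^3)$ of them are clean triangles in a component. The components that are not wide contain at most $\sum w(K)^3u^3/6\le 10^{-4}u^3/6$ triples, so $\Omega(u^3)$ of our triangles lie in wide components. A clean poor pair is an edge of at most $100c^{3/4}$ wide components. Hence some wide $K$ has $f>0$ clean poor edges in $U$, which form $\Omega(c^{-3/4}uf)$ triangles. A vertex is in at most $f$ of these, so we can take $\cN=\{K\}$.
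\end{proof}

\begin{clm}\label{confine}
For every ample $\cM$ there is a set $D$ with $\mu(D)\le 2/c$ such that the following holds. For each admissible $\cK\supseteq\cM$, some uniform set $X$ sends only $o(|X|n)$ edges of $\bigcup\cK$ to $V\setminus D$.
\end{clm}

\begin{proof}
Let $A$ be the set missed by the triangles. For each color $i$, let $A_i$ be a largest subset of $A$ whose neighborhood $D_i$ along the clean edges of $F_i$ satisfies $|D_i|\le 2c|A_i|$. Then $D=\bigcup_i D_i$ has $\mu(D)\le 2/c$.

Let $(S,N)$ be the obstacle of $\cK$. If $\mu(N)=0$, we apply Lemma \ref{uniform} to $S$. Otherwise $S$ is large. Every clean edge of $\bigcup\cK$ at $S$ goes to $N$, so each of our triangles that meets $S$ has two vertices in $N$. Thus $\mu(S\setminus A)\le\mu(N)/2\le\mu(S)/2$.

For $K\in\cK$ of color $i$, the set $(S\cap A\cap K)\setminus A_i$ has at most $|N|/(2c)$ vertices, as otherwise we could add it to $A_i$. Together these sets have measure at most $\mu(S)/4$. The rest of $S\cap A$ is therefore large, and all the clean edges of $\bigcup\cK$ at it go to $D$. We apply Lemma \ref{uniform} to this set.
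\end{proof}

Fix an ample family $\cM$ of size $m\le c^{4/5}$, and the corresponding set $D$. A \textit{cell} is a large uniform subset of $V\setminus D$. By Lemma \ref{uniform}, every large subset of $V\setminus D$ contains a cell. For a family $\cT$ of at most $s-m$ large components, let $X(\cT)$ be the set given by Claim \ref{confine} for $\cM\cup\cT$. So for every cell $Y$, a random pair from $X(\cT)\times Y$ is an edge of $\bigcup\cT$ with probability $o(1)$.

\begin{clm}\label{cells}
Let $Y$ and $Y'$ be cells.

\textbf{(i)} All but $o(n^2)$ pairs in $Y\times V$ are edges of more than $s-m$ members of $\cC(Y)$.

\textbf{(ii)} $|\cC(Y)\cap\cC(Y')|>c-4m$.
\end{clm}

\begin{proof}
If \textbf{(i)} fails, then for some $\cT\subseteq\cC(Y)$ with $|\cT|\le s-m$, a positive proportion of the pairs in $Y\times V$ are not edges of any member of $\cC(Y)\setminus\cT$. But by Lemma \ref{clique}, almost every triple in $X(\cT)\times Y\times V$ is a triangle in such a member.

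For \textbf{(ii)} let $t=|\cC(Y)\cap\cC(Y')|$. Applying \textbf{(i)} to the pairs in $Y\times Y'$ shows $t>s-m$. Let $\cT$ consist of $s-m$ common members, and let $\cL=\cC(X(\cT))\setminus\cT$. The family $\cT'=\cL\cap\cC(Y)$ has more than $s-m$ members. Otherwise $X(\cT')$ is defined, and by Lemma \ref{clique} almost every triple in $X(\cT)\times X(\cT')\times Y$ is a triangle in a member of $\cT\cup\cT'$, which is impossible. The same holds for $Y'$.

At most $t-(s-m)$ members of $\cL$ belong to both $\cC(Y)$ and $\cC(Y')$. A member that belongs to exactly one of them has one of the $c-t$ colors not appearing in $\cC(Y)\cap\cC(Y')$. Hence
\[2(s-m)<|\cL\cap\cC(Y)|+|\cL\cap\cC(Y')|\le 2(t-s+m)+(c-t)=t+2m.\qedhere\]
\end{proof}

Fix a cell $Y_0$ and let $\cC_0=\cC(Y_0)$. By Claim \ref{cells} we have $|\cC_0|>c-4m$, and the following two statements hold.
\begin{itemize}
\item All but $o(n)$ vertices of $V\setminus D$ miss at most $4m$ members of $\cC_0$.
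\item All but $o(n^2)$ pairs meeting $V\setminus D$ are edges of at least $s-5m\ge c/3$ members of $\cC_0$.
\end{itemize}
Indeed, otherwise there would be a cell consisting of exceptional vertices, or of vertices that each lie in linearly many exceptional pairs.

Choose disjoint subfamilies $\cM_1,\cM_2\subseteq\cC_0$ of size $b=\lceil 40\ln c\rceil$ at random. A non-exceptional vertex misses a member of $\cM_1\cup\cM_2$ with probability at most $8bm/(c-4m)\le 1/100$. A non-exceptional pair fails to be an edge of $\bigcup\cM_j$ with probability at most $(2/3)^b\le c^{-16}$. By Markov's inequality we can fix the two families so that at least $n/2$ vertices lie in all their members, and for $j=1,2$ at most $c^{-10}n^2$ pairs meeting $V\setminus D$ fail to be clean edges of $\bigcup\cM_j$.

Both families are ample. To see this, split $V$ into three equal parts (ignoring at most two vertices) with $D$ inside one of them, and take a maximal set of disjoint clean triangles of $\bigcup\cM_j$ with one vertex in each part. If $x$ vertices remain in each part, then each of the $x^3$ remaining triples contains a failing pair, so there are at least $x^2$ failing pairs. Thus $x\le c^{-5}n$.

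Let $D'$ and $D''$ be the sets given by Claim \ref{confine} for $\cM_1$ and $\cM_2$. Take a large uniform set $Y$ that avoids $D'\cup D''$ and lies in every member of $\cM_1\cup\cM_2$. As $|\cC(Y)|\le 2s$, we can split $\cC(Y)$ into admissible families $\cK_1\supseteq\cM_1$ and $\cK_2\supseteq\cM_2$. Let $X_1$ and $X_2$ be the corresponding sets from Claim \ref{confine}, and pick a random triple $(x_1,x_2,y)\in X_1\times X_2\times Y$. With probability $1-o(1)$, the pair $x_1y$ is not an edge of $\bigcup\cK_1$ and $x_2y$ is not an edge of $\bigcup\cK_2$. Then the triple is not a triangle in any member of $\cC(Y)$. This contradicts Lemma \ref{clique} and proves Theorem \ref{three}.

\subsection{Proof of Proposition \ref{weak}}

Assume that the statement fails, and use the setting of Section \ref{setup} with $r=3$ and $s=c$. Let $\cK_1$ be the empty family. Then $\cK_2=\cL(\cK_1)$ is admissible, and $\cL(\cK_2)$ is disjoint from it. This contradicts Lemma \ref{intersect}.

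\section{Concluding remarks}

We could not settle Conjecture \ref{conj} for $r=3$ and $2\le s<s_0$. For $r=3$, Lemma \ref{intersect} only says that the families $\cL(\cK)$ pairwise intersect, while the proof of Theorem \ref{main} needs intersections of size at least $s$. Our proofs are indirect, and we did not extract explicit values of $C$ or $s_0$. It would be interesting to know whether one can take $C=0$ in Theorem \ref{main} for large $n$, as one can for $s=1$ by \cite{omidi}. Bustamante, Corsten and Frankl also stated a version of their conjecture for $t$-tight Berge cycles, which we have not considered here.

\end{document}
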